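\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Periodicity and Integrability on NC Domains]{Periodicity and Integrability on Free Noncommutative Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By \cite{KSV}, the integrability of a free noncommutative function does not depend on the topology of its domain. For traces of noncommutative functions it does. This paper proves that the stable homotopy groups of every noncommutative domain are periodic with period two. As a result, the integrability of a closed tracial form of any degree is decided by the components and loops of the domain. The theorem applies to all sets given by finitely many strict polynomial matrix inequalities, and to the representation varieties of all finitely presented formally smooth algebras.
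\end{abstract}

\maketitle

\section*{Introduction}

Free noncommutative (nc) functions act on square matrices of every size and are compatible with direct sums and similarities; see \cite{KVV}. Their integration theory involves no topology. Kaliuzhnyi-Verbovetskyi, Stevenson and Vinnikov \cite{KSV} proved that a first order nc function $F$ on a right admissible nc set has the form $\Delta f$ as soon as ${_0\Delta}F={_1\Delta}F$, and they obtained a similar criterion in every order. The related theorems of Augat \cite{Aug} and Pascoe \cite{PasMon} do not require simple connectivity either.

Topology returns when one takes traces. On the invertible matrices the forms $\tr(X^{-1}dX)^{2j+1}$ are closed, and for large sizes they are not exact. Traces of nc forms occur as cyclic gradients in free probability \cite{Voi} and as de Rham forms in noncommutative geometry \cite{KR}. Their cohomology in degree one was studied by Pascoe \cite{PasTr}. In higher degrees one has to understand the topology of the domain, and at a fixed size this can be arbitrary: every finite complex is homotopy equivalent to the set of scalar solutions of a polynomial matrix inequality.

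We show that this complexity disappears when all sizes are taken together. \emph{Every nc domain satisfies Bott periodicity.} Its stable homotopy groups are therefore determined by its components and loops, as if it were a domain in the plane.

We first fix the terminology. Let $\V$ be a separable operator space, for instance $\C^d$ with the matrix norms $\max_j\|X_j\|$. Put $\V_{\nc}=\bigsqcup_n\V^{n\times n}$, and let $\Omega_n$ denote the $n$th level of a set $\Omega\subseteq\V_{\nc}$. We call a nonempty $\Omega$ a \emph{unitary nc set} if
\begin{enumerate}
\item[(D1)] $X\oplus Y\in\Omega$ if and only if $X,Y\in\Omega$;
\item[(D2)] $UXU^*\in\Omega$ for all $X\in\Omega_n$ and $U\in U(n)$.
\end{enumerate}
We call it an \emph{nc domain} if, in addition,
\begin{enumerate}
\item[(D3)] for every compact $C\subseteq\Omega$ there is an $\epsilon>0$ such that $\Omega$ contains the $\epsilon$-ball around each finite direct sum of points of $C$.
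\end{enumerate}
Compact sets meet only finitely many levels. When $C$ is a single point, (D3) is the uniform openness of \cite{KVV,KSV}. The sets
$$\{X: p(X,X^*)\succ0\},\qquad \{X:\|p(X,X^*)\|<1\},\qquad \{X:\det p(X,X^*)\neq0\},$$
where $p$ is a matrix of nc polynomials (self-adjoint in the first case), are nc domains. Indeed, polynomials are Lipschitz on bounded sets uniformly in the size, and the norm of a direct sum is the largest norm of a summand. The same is true of the nc resolvent sets $\{X: I_n\otimes a-X\text{ is invertible}\}$ of an operator $a$. Nonempty finite intersections and increasing unions of nc domains are nc domains.

A \emph{base sequence} in a unitary nc set is a sequence of points $Y_1,Y_2,\ldots$, each occurring infinitely often, with the following property: for every $X\in\Omega$ there are $W\in\Omega$ and $j$ such that a path in $\Omega$ joins $X\oplus W$ to $Y^{(j)}=Y_1\oplus\cdots\oplus Y_j$. One exists whenever there are countably many path components, and so in every nc domain. If all nonempty levels are path connected, any constant sequence will do. With $n_j$ the size of $Y^{(j)}$, let
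$$\Omega_\infty=\varinjlim\,\Omega_{n_j},\qquad X\mapsto X\oplus Y_{j+1},\qquad\qquad G_k=\pi_k(\Omega_\infty).$$
The base point is $\bigoplus_iY_i$, and $\Omega^0_\infty$ denotes its path component.

These groups have a description that does not use the base sequence. Throughout, $B$ is a finite connected CW complex, and a \emph{family} is a continuous map $X\colon B\to\Omega_n$. Conjugation by a constant unitary does not change the homotopy class $[X]$. The homotopy classes of families therefore form a commutative semigroup under $\oplus$. In its Grothendieck group, let $G(B)$ be the subgroup of differences $[X]-[X']$ of families of equal size.

Parametrize the rank one projections on $\C^2$ as $P(s)$, $s\in S^2$, with $P(s_0)=1\oplus0$. For families $X,X'$ of equal size put
$$(X\#X')(s,b)=P(s)\otimes X(b)+(I-P(s))\otimes X'(b).$$
This is unitarily equivalent to $X(b)\oplus X'(b)$, so it lies in $\Omega$. The operation $\#$ respects homotopies and direct sums, and $X\#X=X\oplus X$. Hence we obtain a homomorphism, natural in $B$,
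$$\beta\colon G(B)\to G(S^2\times B),\qquad \beta([X]-[X'])=[X\#X']-[X\oplus X'].$$

Theorem \ref{main} states that $\beta$ induces isomorphisms $G_k\cong G_{k+2}$ for all $k\ge0$. For the domain of invertible matrices this is Bott's theorem. To invert $\beta$, we replace a two-sphere of points of $\Omega$ by one large matrix, its Berezin--Toeplitz quantization. The main step is to show that this matrix again belongs to $\Omega$. We do so by exhibiting it as a direct summand of a small perturbation of a direct sum of the original points.

The closest earlier results come from topology and operator algebras. For spaces of group representations, the Bott map was studied by Lawson \cite{Law}, and by Ramras \cite{Ram} in the case of surface groups. It is not an isomorphism in general: by Segal \cite{Seg}, commuting normal matrices give connective $K$-homology, which is not periodic. Dadarlat and Loring \cite{DL} showed that asymptotic representations of commutative $C^*$-algebras give periodic $K$-homology instead. Theorem \ref{main} shows that periodicity holds on each fixed nc domain, with no commutativity and no defect tending to zero. The quantization that we use is Berezin's \cite{Ber}. The last step of the proof is Atiyah's rotation trick \cite{Ati}, which Willett \cite{Wil} combined with almost commuting matrices to reprove the classical theorem. The existence part of Theorem \ref{integrability} rests on the stable uniqueness theorem of Dadarlat and Eilers \cite{DE}.

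Section 1 proves periodicity and finds the homotopy type of $\Omega_\infty^0$ when $G_0$ and $G_1$ are finitely generated. Section 2 gives a necessary and sufficient condition for a closed tracial form to be exact, and shows that on compact sets every obstruction is realized by Chern forms of nc polynomials. Section 3 treats three special cases:
\begin{enumerate}
\item complements of free loci, which are stably products of unitary groups;
\item representation varieties of formally smooth algebras;
\item a uniformly open set without (D3), for which the theorems fail.
\end{enumerate}

\section{Periodicity for NC Domains}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $\Omega$ be an nc domain. For every $B$, the map $\beta$ is an isomorphism of $G(B)$ onto the kernel of the restriction $G(S^2\times B)\to G(\{s_0\}\times B)$. Consequently,
$$\pi_k(\Omega_\infty)\cong\pi_{k+2}(\Omega_\infty),\qquad k=0,1,2,\ldots.$$
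\end{theorem}

We begin by relating $G(B)$ to $\Omega_\infty$. This is a standard group completion argument.

\begin{lemma}\label{represent}
Let $\Omega$ be a unitary nc set with a base sequence. Sending $X\colon B\to\Omega_{n_j}$ to $[X]-[Y^{(j)}]$ defines a bijection $[B,\Omega_\infty]\to G(B)$. Further, $\Omega^0_\infty$ is weakly equivalent to an $H$-space whose product induces the addition of $G(B)$.
\end{lemma}

\begin{proof}
Adjoin inverses of the constant families $Y_i$ to the semigroup of homotopy classes of families. Compact subsets of $\Omega_\infty$ lie in a finite stage, and each $Y_i$ occurs infinitely often. Hence $[B,\Omega_\infty]$ is exactly the set of elements of size zero in the resulting monoid. We must show that this monoid is a group. By the definition of a base sequence, all constant families are invertible in it.

View the points of $\Omega_\infty$ as infinite block matrices that agree with $\bigoplus_iY_i$ outside a finite corner. Choose a bijection $\NN\sqcup\NN\to\NN$ that matches equal terms of the base sequence. It turns the direct sum into a map $\mu\colon\Omega_\infty\times\Omega_\infty\to\Omega_\infty$, which is continuous on compact sets and induces the addition on $[B,\Omega_\infty]$.

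On any finite stage, multiplication by the base point on either side is the inclusion into a later stage $\Omega_{n_l}$, followed by conjugation by a permutation matrix that commutes with $Y^{(l)}$. The unitaries commuting with $Y^{(l)}$ form the unitary group of a finite-dimensional $C^*$-algebra, which is connected. Thus this multiplication is homotopic to the inclusion, with the base point fixed. It follows that $\mu$ induces the group operation on homotopy groups, and that $(x,y)\mapsto(x,\mu(x,y))$ is a weak self-equivalence of $\Omega_\infty^0\times\Omega_\infty^0$. Therefore $[B,\Omega^0_\infty]$ is a group. For any family $X$ and any $b_0\in B$ it contains $[X]-[X(b_0)]$, so $[X]$ is invertible.

Finally, transfer $\mu$ to a CW approximation of $\Omega^0_\infty$. Its restrictions to the two axes are homotopy equivalences, and on finite subcomplexes they are homotopic to the inclusion. Precomposing $\mu$ with their inverses gives the required $H$-space structure.
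\end{proof}

Thus $G_0=G(\mathrm{pt})$, and $G(S^k)=G_0\oplus G_k$ for $k\geq1$. As for any $H$-space, the collapse map $S^2\times S^k\to S^{k+2}$ identifies $G_{k+2}$ with the group of elements of $G(S^2\times S^k)$ that vanish on both factors. So $\beta$ restricts to maps $G_k\to G_{k+2}$ for $k\ge0$. The second assertion of Theorem \ref{main} follows from the first, applied to a point and to $S^k$.

We now define the quantization. Let $H_N\subseteq(\C^2)^{\otimes N}$ be the space of symmetric tensors. It has dimension $N+1$; we fix an orthonormal basis in it, and write $\Pi_N$ for the projection onto it. If $ds$ is the invariant probability measure on $S^2$, Schur's lemma gives $\int P(s)^{\otimes N}ds=\Pi_N/(N+1)$. For an operator-valued function $f$ on $S^2$ that is a uniform limit of simple Borel functions, put
$$T_Nf=(N+1)\int_{S^2}P(s)^{\otimes N}\big|_{H_N}\otimes f(s)\,ds.$$
In particular $T_N1=I$, and on the $(2N+2)$-dimensional space $H_N\otimes\C^2$ we have
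\begin{equation}\label{TP}
T_NP=\frac{N+1}{N+2}\,\Pi_{N+1},\qquad \rank\Pi_{N+1}=N+2.
\end{equation}
Set
$$D_N(f)=\|T_N(f^*f)-(T_Nf)^*(T_Nf)\|^{1/2}.$$
The next lemma is well known, and we include its short proof.

\begin{lemma}\label{mult}
$D_N$ is a seminorm with $D_N(f)\le\|f\|_\infty$. As $N\to\infty$, it tends to zero uniformly on every compact set of norm continuous functions.
\end{lemma}

\begin{proof}
Define an isometry $V\colon H_N\to L^2(S^2,H_N)$ by $(V\xi)(s)=\sqrt{N+1}\,P(s)^{\otimes N}\xi$, and tensor it with the identity of the space on which the values of $f$ act. If $M_f$ is multiplication by $f$, then $T_Nf=V^*M_fV$ and $D_N(f)=\|(I-VV^*)M_fV\|$. This gives the first assertion and the inequality
$$D_N(fg)\le D_N(f)\|g\|_\infty+\|f\|_\infty D_N(g).$$
By \eqref{TP}, $D_N(P)^2\le1/(N+2)$. So $D_N$ tends to zero on the entries of $P$, and hence on polynomials in these entries with constant operator coefficients. Such polynomials are dense in the continuous functions, and the seminorms $D_N$ are equicontinuous.
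\end{proof}

The following proposition is the only place in this section where (D3) is used.

\begin{proposition}\label{stay}
Let $\Omega$ be an nc domain and let $X\colon S^2\times B\to\Omega_n$ be a family. Put $(T_NX)(b)=T_N(X(\cdot,b))$. There is a $\delta>0$ such that, for all large $N$ and all $b\in B$, the $\delta$-ball around $(T_NX)(b)$ is contained in $\Omega_{(N+1)n}$.
\end{proposition}

\begin{proof}
Realize $\V$ as a space of Hilbert space operators. Let $C$ be the image of $X$, take $\epsilon$ from (D3), and put $\delta=\epsilon/5$. Choose a Borel partition $E_1,\ldots,E_m$ of $S^2$ and points $s_i\in E_i$ such that $\|X(s,b)-X(s_i,b)\|\le\delta$ for all $s\in E_i$ and $b\in B$. By Lemma \ref{mult}, for all large $N$ both $D_N(X(\cdot,b))$ and $D_N(X(\cdot,b)^*)$ are at most $\delta$ for every $b$.

Fix such an $N$ and a point $b$. Let $f$ be the simple function equal to $X(s_i,b)$ on $E_i$. Then
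$$\|T_Nf-(T_NX)(b)\|\le\delta,\qquad D_N(f)\le2\delta,\qquad D_N(f^*)\le2\delta.$$
Define
$$Z=\bigoplus_{i=1}^mI_{N+1}\otimes X(s_i,b),\qquad
J=\begin{bmatrix}(T_N1_{E_1})^{1/2}\\ \vdots\\ (T_N1_{E_m})^{1/2}\end{bmatrix}\otimes I_n.$$
The matrix $Z$ is a finite direct sum of points of $C$, and $J$ is an isometry with scalar entries. Moreover,
$$J^*ZJ=T_Nf,\qquad J^*Z^*ZJ=T_N(f^*f),\qquad J^*ZZ^*J=T_N(ff^*).$$
Complete $J$ to a scalar unitary $U$. These identities say that
$$U^*ZU=\begin{bmatrix}T_Nf&Z_{12}\\ Z_{21}&Z_{22}\end{bmatrix},\qquad \|Z_{21}\|=D_N(f),\quad\|Z_{12}\|=D_N(f^*).$$
If $\|R-(T_NX)(b)\|<\delta$, it follows that $\|R\oplus Z_{22}-U^*ZU\|\le4\delta<\epsilon$. By (D2) and (D3), $R\oplus Z_{22}\in\Omega$. By (D1), $R\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $z=[X]-[X']\in G(S^2\times B)$ and large $N$, put
$$\alpha_N(z)=[T_NX]-[T_NX']\in G(B).$$
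The map $T_N$ respects direct sums up to a constant permutation. By Proposition \ref{stay} for $B\times[0,1]$, it carries any given homotopy in $\Omega$ to a homotopy in $\Omega$ once $N$ is large. Hence any two representatives of $z$ give the same $\alpha_N(z)$ for all sufficiently large $N$. The identities below are understood in this sense.

Let $x=[X]-[X']\in G(B)$. We have
$$T_N(X\#X')=T_NP\otimes X+(I-T_NP)\otimes X'.$$
By \eqref{TP}, this family is within $\|X-X'\|_\infty/(N+2)$ of
$$\Pi_{N+1}\otimes X+(I-\Pi_{N+1})\otimes X'.$$
For large $N$ the segment between the two lies in $\Omega$, by Proposition \ref{stay}. The second family is conjugate, by a constant unitary, to the direct sum of $N+2$ copies of $X$ and $N$ copies of $X'$. Therefore
\begin{equation}\label{left}
\alpha_N(\beta x)=(N+2)[X]+N[X']-(N+1)([X]+[X'])=x.
\end{equation}
So $\beta$ is injective. Its image clearly lies in the stated kernel.

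Now let $z=[X]-[X']\in G(S^2\times B)$ vanish on $\{s_0\}\times B$, and consider $\beta z\in G(S^2\times S^2\times B)$. It vanishes when either of the two sphere variables equals $s_0$. By Lemma \ref{represent}, it is represented by a map
$$S^2\times S^2\to\operatorname{Map}(B,\Omega_\infty)$$
that is null-homotopic on both factors. Up to homotopy, this map factors through $S^2\wedge S^2=S^4$. Interchanging the two spheres induces a map of degree one on $S^4$. Thus $\beta z$ is invariant under the interchange, and quantizing it in either variable gives the same element of $G(S^2\times B)$.

Quantizing in the new variable gives $z$, by \eqref{left} with $S^2\times B$ in place of $B$. Quantizing in the old variable sends $X\#X'$ to $(T_NX)\#(T_NX')$, up to a constant permutation, and so gives $\beta(\alpha_Nz)$. Hence $z=\beta(\alpha_Nz)$ for large $N$.
\end{proof}

By a \emph{morphism} of unitary nc sets we mean a sequence of continuous maps $\Phi\colon\Omega_n\to\Omega'_{n\ell}$, with $\ell$ fixed, that respects direct sums and satisfies $\Phi(UXU^*)=(U\otimes I_\ell)\Phi(X)(U\otimes I_\ell)^*$. Then $\Phi(X\#X')=\Phi(X)\#\Phi(X')$, so the induced maps on the groups $G(B)$ commute with $\beta$.

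\begin{corollary}\label{whitehead}
A morphism of nc domains that is bijective on $G_0$ and $G_1$ is bijective on every $G_k$. If all nonempty levels of an nc domain are connected and have $H_1(\Omega_n;\Z)=0$, then every family becomes null-homotopic after adding a constant direct summand.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}. In the second, $G_0=0$, and the abelian group $G_1$ equals $\varinjlim H_1(\Omega_{n_j};\Z)=0$. So $\Omega_\infty$ is weakly contractible.
\end{proof}

Periodicity also determines the homotopy type. Let $\mathbf U$ be the infinite unitary group, and let $\Lambda$ denote the based loop space. Put $K(\Z)=\Lambda\mathbf U\simeq\Z\times B\mathbf U$, and let $K(\Z/m)$ be the homotopy fibre of the map $u\mapsto u^m$ of $\mathbf U$. For a finitely generated abelian group $A$, define $K(A)$ as the corresponding product. Its even homotopy groups equal $A$, and its odd ones vanish.

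\begin{theorem}\label{type}
Let $\Omega$ be an nc domain for which $G_0$ and $G_1$ are finitely generated. Then $\Omega^0_\infty$ is weakly equivalent to the base component of $K(G_0)\times\Lambda K(G_1)$. In particular, if $G_0=\Z^a$ and $G_1=\Z^b$, then $\Omega^0_\infty\simeq(B\mathbf U)^a\times\mathbf U^b$.
\end{theorem}

\begin{proof}
The homotopy groups of $\Omega^0_\infty$ are countable, so it has a CW approximation that is the union of an increasing sequence of finite connected complexes $B_i$. By Lemma \ref{represent}, the kernel in Theorem \ref{main} is $[B,\Lambda^2\Omega_\infty]$. Apply $\beta$ to the maps $B_i\to\Omega_\infty$. The resulting classes are compatible, and by homotopy extension they come from one map on the union. This map is a weak equivalence onto the base component of $\Lambda^2\Omega_\infty$. It remains to identify that component.

Let $q\in\{1,2\}$, and let $x$ generate a cyclic direct summand $A$ of $G_q$. Represent $x$ by a map $\gamma\colon S^1\wedge S^{q-1}\to\Omega_{n_j}$ based at $Y^{(j)}$. For a unitary matrix $u$ with spectral projections $E_\lambda$, put
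$$\gamma(u,t)=\sum_\lambda E_\lambda\otimes\gamma(\lambda,t)\in\Omega.$$
Approximation by trigonometric polynomials shows that this is continuous in $(u,t)$. Also $\gamma(u\oplus1,t)=\gamma(u,t)\oplus Y^{(j)}$. After choosing infinitely many disjoint copies of $Y^{(j)}$ in the base sequence, we obtain a based map $\varphi\colon\mathbf U\to\Lambda^{q-1}\Omega_\infty$. For each $t$, the map $u\mapsto\gamma(u,t)$ is a morphism, so $\varphi$ commutes with $\beta$. It sends the generator of $\pi_1(\mathbf U)$ to $x$. Hence it sends a generator of $\pi_{2i+1}(\mathbf U)$ to $\beta^ix$.

If $A=\Z$, we use the map $\Lambda\varphi\colon K(A)\to\Lambda^q\Omega_\infty$. If $A=\Z/m$, take $j$ so large that $\gamma(\lambda^m,t)$ has a based null-homotopy in $\Omega_{n_j}$. This gives a based null-homotopy of $u\mapsto\varphi(u^m)$. It therefore gives a map $K(A)\to\Lambda^q\Omega_\infty$ whose restriction to $\Lambda\mathbf U$ is homotopic to $\Lambda\varphi$. In both cases $\pi_{2i}(K(A))$ is mapped isomorphically onto $\beta^iA\subseteq G_{q+2i}$.

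Decompose $G_1$ and $G_2\cong G_0$ into cyclic groups. Loop the maps obtained for $q=1$, and multiply all the maps in $\Lambda^2\Omega_\infty$. By Theorem \ref{main}, the resulting map $K(G_0)\times\Lambda K(G_1)\to\Lambda^2\Omega_\infty$ is bijective on homotopy groups of positive degree.
\end{proof}

\section{Integrability of Tracial Forms}

In this section $\V=\C^d$ and $k\ge1$. A \emph{tracial $k$-form} on $\Omega$ is a sequence $\omega$ of smooth complex $k$-forms $\omega_n$ on $\Omega_n$ such that the pullback of $\omega_{n+m}$ under $\oplus\colon\Omega_n\times\Omega_m\to\Omega_{n+m}$ is $\omega_n+\omega_m$. Every analytic nc function $F$ of order $k$, with directions in $\V$ and scalar matrix values, gives such a form:
$$\omega(X)(Z^1,\ldots,Z^k)=\sum_{\sigma}\sgn(\sigma)\tr F(X,\ldots,X)(Z^{\sigma(1)},\ldots,Z^{\sigma(k)}).$$
An \emph{additive class} is a sequence of classes $c_n\in H^k(\Omega_n;\C)$ with the same behaviour under $\oplus$.

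Let $g$ be a square matrix of polynomials in $x,x^*$, assumed self-adjoint if $k$ is even. On the set where $g$ is invertible it has a \emph{Chern form}
$$\theta_g=\tr(g^{-1}dg)^k\quad(k\text{ odd}),\qquad\theta_g=\tr p\,(dp)^k\quad(k\text{ even}),$$
where $p$ is the positive spectral projection of $g$. This form is closed and tracial. Its integral over a $k$-sphere is a nonzero constant, depending only on $k$, times the class of $g$ in $K^1(S^k)=\Z$ or of $p$ in $\widetilde K^0(S^k)=\Z$.

For $s=(s_1,\ldots,s_j)\in(S^2)^j$, put $Q(s)=P(s_1)\otimes\cdots\otimes P(s_j)$. The integrability theorem reads as follows.

\begin{theorem}\label{integrability}
Let $\Omega$ be an nc domain, and let $k=2j+e\geq1$ with $e\in\{0,1\}$.
\begin{enumerate}
\item A closed tracial $k$-form is exact on every level if and only if its integrals over the following cycles vanish:
\begin{align}
s&\mapsto Q(s)\otimes X+(I-Q(s))\otimes X', && X,X'\in\Omega_n, &&\text{if }e=0,\label{even}\\
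(s,\lambda)&\mapsto Q(s)\otimes\gamma(\lambda)+(I-Q(s))\otimes\gamma(1), &&\gamma\colon S^1\to\Omega_n, &&\text{if }e=1.\label{odd}
\end{align}
Here $n$ is arbitrary and $\gamma$ is smooth.
\item Evaluation on these cycles is an isomorphism from the space of additive classes of degree $k$ onto $\Hom(G_e,\C)$.
\item On a neighborhood of any compact subset of $\Omega$, every additive class is represented by a finite linear combination of Chern forms.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{poincare}
If all nonempty levels of an nc domain are connected, then every closed tracial form of positive even degree is exact on every level. If $H_1(\Omega_n;\Q)=0$ for all $n$, the same holds in every odd degree.
\end{corollary}

The corollary follows from (2), since the two hypotheses give $G_0=0$ and $G_1\otimes\Q=0$, respectively. The antiderivatives here are smooth forms on the individual levels. We do not assert that they can be chosen to be traces of nc functions.

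We first reduce arbitrary cycles to spheres.

\begin{proposition}\label{spheres}
Let $\Omega$ be a unitary nc set with a base sequence. Let $X_1,X_2,\ldots$ be $k$-spheres in $\Omega$ that represent a basis of $G_k\otimes\Q$.
\begin{enumerate}[\rm(a)]
\item For every rational $k$-cycle $z$ in a level of $\Omega$, there are $a_1,\ldots,a_m\in\Q$ and a compact $C\subseteq\Omega$ such that $c(z)=\sum_ia_i\,c(X_i)$ for every additive class $c$ on any unitary nc set $\Omega'$ with $C\subseteq\Omega'\subseteq\Omega$.
\item Evaluation on spheres identifies the additive classes of degree $k$ on $\Omega$ with $\Hom(G_k,\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{represent}, the direct sum makes $H_*(\Omega^0_\infty;\Q)$ an associative, graded commutative algebra. By the theorems of Cartan--Serre and Milnor--Moore \cite{MM}, it is the free graded commutative algebra on $\bigoplus_{i\ge1}G_i\otimes\Q$, embedded by the Hurewicz map.

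(a) We may assume that $z$ lies in one path component. For a suitable constant $W$, the cycle $z\oplus W$ lies in $\Omega^0_\infty$. There it is homologous to a combination $\sum a_iX_i$ plus a sum of products of cycles of positive degrees. This relation holds in a finite stage. Let $C$ contain the supports of all the chains, factors and constant summands that occur in it. An additive class on $\Omega'$ is unchanged by constant summands and by constant unitary conjugations, and it vanishes on the products. This gives the formula.

(b) An additive class defines a homomorphism on $G_k$, and by (a) it is determined by that homomorphism. Conversely, extend a homomorphism $G_k\to\C$ to a functional on $H_k(\Omega^0_\infty;\Q)$ that vanishes on products of classes of positive degrees. Pull it back to each path component of $\Omega$ by a map $X\mapsto X\oplus W$ into $\Omega^0_\infty$. On families this map induces $[X]\mapsto[X]-[X(b_0)]$. So it does not depend on $W$ in homology, and it carries direct sums to products. By the K\"unneth formula, the resulting class is additive.
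\end{proof}

Next we show that Chern forms detect all spheres of infinite order. We use two results on $C^*$-algebras. In both, $A$ and $D$ are separable and unital, and $A$ is of type I.
\begin{enumerate}[(i)]
\item If $K_*(D)$ is divisible, then $KK(A,D)=\Hom(K_*(A),K_*(D))$. This is a case of the universal coefficient theorem \cite{RS}.
\item Let $\pi$ be a faithful unital representation of $A$ on $\ell^2$ of infinite multiplicity. Suppose that unital homomorphisms $\varphi,\psi\colon A\to M_n(D)$ have the same class in $KK(A,D)$. Then $\varphi\oplus\pi$ and $\psi\oplus\pi$ are approximately unitarily equivalent by unitaries in $I+\mathcal K\otimes D$, where $\mathcal K$ is the algebra of compact operators. This is the stable uniqueness theorem of \cite{DE}; it applies because $\pi$ is unitally absorbing \cite{Kas}.
\end{enumerate}

\begin{lemma}\label{detect}
Let $C$ be a compact subset of an nc domain $\Omega$. Let $X\colon S^k\to\Omega_n$ be a family whose values are direct sums of points of $C$, and let $X_0$ be one of these values. Suppose that $\theta_g$ has zero period on $X$ whenever $g$ is invertible on $C$. Then $[X]-[X_0]$ has finite order in $G_k$.
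\end{lemma}

\begin{proof}
Let $A$ be the $C^*$-algebra of functions on $C$ generated by $1$ and the coordinates. Its irreducible representations have bounded dimension, so it is of type I. The families $X$ and $X_0$ define unital homomorphisms $A\to M_n(C(S^k))$. By density, $K_1(A)$ is generated by invertible polynomial matrices, and $K_0(A)$ by the positive spectral projections of self-adjoint ones. The hypothesis therefore says that the two homomorphisms agree on $K$-theory.

Let $\mathcal Q$ be the universal UHF algebra and put $D=C(S^k)\otimes\mathcal Q$. By (i), the two homomorphisms have the same class in $KK(A,D)$. Apply (ii), with $\pi$ the direct sum of the evaluations at a dense sequence in $C$, each repeated infinitely often. Approximate the resulting unitary by one that involves only finitely many blocks of $\pi$ and a matrix subalgebra $M_m$ of $\mathcal Q$. We obtain a finite direct sum $W$ of points of $C$ and a continuous map $v\colon S^k\to U(l)$ such that
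$$\|vZv^*-Z_0\|_\infty<\epsilon,\qquad Z=I_m\otimes(X\oplus W),\quad Z_0=I_m\otimes(X_0\oplus W).$$
Here $l$ is the size of $Z$, and $\epsilon$ is the number given by (D3) for $C$. The segment from $vZv^*$ to $Z_0$ lies in $\Omega$, so $[vZv^*]=[Z_0]$.

The map $I_l\otimes v$ is conjugate by a constant unitary to $v\otimes I_l$, and is therefore homotopic to it. Since $v\otimes I_l$ commutes with $I_l\otimes Z$, we get $l[vZv^*]=l[Z]$. Hence $lm([X]-[X_0])=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integrability}]
For $x=[X]-[X']$ and a continuous family of projections $R$, write
$$R\cdot x=[R\otimes X+(I-R)\otimes X']-[I\otimes X'].$$
Then $\beta x=P\cdot x-x$ and $R_1\cdot(R_2\cdot x)=(R_1\otimes R_2)\cdot x$. Thus $\beta^jx$ equals $Q\cdot x$ plus terms each of which is independent of at least one variable $s_i$. Such terms contribute nothing to a period of top degree. So the period of an additive class on \eqref{even} is its value on $\beta^j([X]-[X'])\in G_k$. Similarly, its period on \eqref{odd} is its value on $\beta^j([\gamma]-[\gamma(1)])$.

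By Theorem \ref{main}, $\beta^j\colon G_e\to G_k$ is bijective. Together with Proposition \ref{spheres}(b), this proves (2). A closed tracial form defines an additive class, so (1) follows from (2) and the classical de Rham theorem.

To prove (3), let $c$ be an additive class. Enclose the given compact set in the interior of a compact polyhedron $L\subseteq\Omega$. Apply Proposition \ref{spheres}(a) to finitely many cycles that span $H_k(L;\Q)$. This gives spheres $X_1,\ldots,X_m$, independent in $G_k\otimes\Q$, and a compact set $C$, which we take to contain $L$ and these spheres.

Every nonzero integer combination of the $X_i$ is represented by a direct sum of copies of them and of their reflections. By Lemma \ref{detect}, some $\theta_g$ with $g$ invertible on $C$ has a nonzero period on it. Up to a common constant, the vectors of periods of these forms on $X_1,\ldots,X_m$ are integral. We have just seen that no nonzero integer vector is orthogonal to all of them, so they span $\C^m$.

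Choose a finite linear combination $\theta$ of such forms with the same periods as $c$ on each $X_i$. It is defined on the nc domain $\Omega'\subseteq\Omega$ where the finitely many matrices $g$ are invertible, and $\Omega'\supseteq C$. By the choice of $C$, the additive class $c-[\theta]$ vanishes on every cycle in $L$.
\end{proof}

\section{Special Cases of Periodicity and Integrability}

\subsection{The Domain is the Complement of a Free Locus}

Let $f$ be a square matrix over $\C\langle x_1,\ldots,x_d\rangle$ that is invertible at some matrix point. Its \emph{free locus} is the set $\{X:\det f(X)=0\}$. The complement $\Omega_f$ is an nc domain. Such domains arise from linear representations of nc rational functions.

Unless $f$ is invertible over the free algebra, it is a product of \emph{atoms}, that is, noninvertible square matrices that are not products of two noninvertible ones. Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} proved that the determinant of an atom on $n\times n$ matrices is an irreducible polynomial for all large $n$. From the atomic factors of $f$ choose $f_1,\ldots,f_r$, one for each free locus that occurs.

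\begin{theorem}\label{locus}
The space $(\Omega_f)_\infty$ is weakly equivalent to $\mathbf U^r$, and $f_1,\ldots,f_r$ induce isomorphisms $G_k\to\pi_k(\mathbf U)^r$ for all $k$. A closed tracial form on $\Omega_f$ of positive even degree is exact on every level. For a closed tracial form $\omega$ of odd degree $k$, there are unique constants $c_1,\ldots,c_r$ such that
$$\omega-\sum_{i=1}^rc_i\tr(f_i^{-1}df_i)^k$$
is exact on every level.
\end{theorem}

\begin{proof}
The nonempty levels are Zariski open and hence connected, so $G_0=0$. Suppose that $X$ belongs to the locus of $f_i$ but not to that of $f_l$. Then the same is true of $X\oplus W$ whenever $f_l(W)$ is invertible, and such $W$ exist in all large sizes. Thus, for large $n$, the polynomials $\det f_i$ are irreducible and pairwise nonproportional.

The first homology group of the complement of an affine hypersurface is freely generated by the meridians of its irreducible components. So the winding numbers of the $\det f_i$ identify $H_1((\Omega_f)_n;\Z)$ with $\Z^r$ for large $n$, compatibly with stabilization. Hence they identify $G_1$ with $\Z^r$.

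Each $f_i$ is a morphism into the nc domain of invertible matrices, so it commutes with $\beta$. The assertions now follow from Theorems \ref{main}, \ref{type} and \ref{integrability}.
\end{proof}

\subsection{The Set is a Smooth NC Variety}

Let $A=\C\langle x_1,\ldots,x_d\rangle/I$, where the ideal $I$ is generated by $r_1,\ldots,r_p$. The zero set $\Rep A$ of these polynomials is a unitary nc set, which we assume to be nonempty. Each of its levels has finitely many path components. The algebra $A$ is \emph{formally smooth}, or quasi-free, if homomorphisms from $A$ lift along square-zero extensions \cite{CQ}. Such algebras are the smooth affine varieties of \cite{KR}. Examples include path algebras of finite quivers, coordinate rings of smooth affine curves, group algebras of finitely generated virtually free groups, and free products of these.

\begin{theorem}\label{smooth}
If $A$ is finitely presented and formally smooth, then the conclusions of Theorems \ref{main}, \ref{type} and \ref{integrability}(2) hold for $\Rep A$.
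\end{theorem}

\begin{proof}
We realize $\Rep A$ as a retract of an nc domain by Newton's method. Lift the identity of $A$ to a homomorphism $A\to\C\langle x\rangle/I^2$. This gives a polynomial map $\Psi$ with $\Psi_i-x_i\in I$ and $r_i\circ\Psi\in I^2$. Put $\delta(X)=\max_i\|r_i(X)\|$. For every $R>0$ there is an $M_R\ge1$, independent of the size of $X$, such that
$$\|\Psi(X)-X\|\le M_R\,\delta(X),\qquad\delta(\Psi(X))\le M_R\,\delta(X)^2\qquad\text{for }\|X\|\le R+1.$$
Starting in the set $O_R=\{X:\|X\|<R,\ \delta(X)<1/(2M_R)\}$, each iteration of $\Psi$ at least halves $\delta$, and the total displacement is less than $1$. So the iterates $\Psi^j$ converge uniformly on $O_R$, with limits in $\Rep A$.

Let $\Omega$ be the set of all $X$ whose iterates converge to a point $\rho(X)\in\Rep A$. It satisfies (D1) and (D2), and it is the union of the open sets $(\Psi^j)^{-1}(O_R)$. The convergence is locally uniform on $\Omega$. Hence $\rho$ is a morphism, and it fixes $\Rep A$. If $C\subseteq\Omega$ is compact and $R>\max_C\|\rho\|$, then $C\subseteq(\Psi^j)^{-1}(O_R)$ for large $j$. The latter set is given by finitely many strict polynomial inequalities, so (D3) holds for $\Omega$.

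The map $\beta$ for $\Rep A$ is thus a retract of the map $\beta$ for $\Omega$, and Theorem \ref{main} passes to $\Rep A$. The proofs of Theorems \ref{type} and \ref{integrability}(2) use (D3) only through Theorem \ref{main}.
\end{proof}

Torsion does occur. For $A=M_m(\C)$ the nonempty levels are $GL_{mn}/GL_n$, so $G_0=0$ and $G_1=\Z/m$.

\subsection{The Set is Only Uniformly Open}

Condition (D3) cannot be restricted to single points.

\begin{proposition}
There is a uniformly open unitary nc set in $(\C^3)_{\nc}$ for which $\beta\colon G_0\to G_2$ is not surjective and Theorem \ref{integrability}(1) fails.
\end{proposition}

\begin{proof}
Let $g(X)=\sum_{i=1}^3(X_i+X_i^*)\otimes\sigma_i$, where the $\sigma_i$ are the Pauli matrices. When $g(X)$ is invertible and $X$ has size $n$, let $p(X)$ be the positive spectral projection of $g(X)$, and put $\nu(X)=\rank p(X)-n$. Let $\Omega$ consist of those $X$ for which $g(X)$ is invertible and $\nu$ vanishes on the restriction of $X$ to every reducing subspace. Decomposition into irreducible summands shows that $\Omega$ is a unitary nc set.

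Fix $X\in\Omega$. Suppose that $\|X'-I_m\otimes X\|<\epsilon$ and that a projection $E$ reduces $X'$. In the following estimates the constants do not depend on $m$. Since $C^*(X)$ is finite-dimensional, $E$ commutes up to $O(\epsilon)$ with all unitaries in $I_m\otimes C^*(X)$. Averaging over these unitaries and taking a spectral projection, we find a projection $E'$ that reduces $I_m\otimes X$ and satisfies $\|E-E'\|=O(\epsilon)$. For small $\epsilon$ the matrix $g(X')$ is invertible, and the projections $(E\otimes I_2)p(X')$ and $(E'\otimes I_2)p(I_m\otimes X)$ also differ by $O(\epsilon)$. Close projections have equal ranks, so $X'\in\Omega$. Thus $\Omega$ is uniformly open.

The unit sphere of $\mathbb R^3$ lies in $\Omega_1$, and on it $p$ defines the Hopf bundle. So the $2$-form $\theta_g$ has a nonzero period on $G_2$. On $X\#X'$, however, the positive spectral projection is $P\otimes p(X)+(I-P)\otimes p(X')$. Its Chern number is $\pm(\nu(X)-\nu(X'))=0$. Hence $\theta_g$ has zero period on all the cycles \eqref{even}, and on the image of $\beta$.
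\end{proof}

\end{document}
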